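# Hypercontractivity of Second Quantisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hypercontractive functors of white noise with tracial vacuum are characterised. To any such functor we associate numbers $d_l$, the infima of the von Neumann dimensions of its orthogonally invariant modules of degree $l$. The functor is hypercontractive if and only if $d_l$ decays at most exponentially, and the rate of decay determines the logarithmic Sobolev constant up to an additive 2. Nelson's inequality holds with its classical constants whenever all $d_l\ge1$, a condition equivalent to a non-commutative Loomis–Whitney inequality. For the Bożejko–Speicher interpolation $\mathbf t_q$, Nelson's inequality is shown to hold for $|q|\le\frac12$ and to fail for $0.991\le|q|<1$. There is also a tracial generalised Brownian motion with bounded fields which is not hypercontractive at all.

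## 1 Introduction

One of the main uses of second quantisation is that it improves integrability. Nelson [15] proved for the bosonic functor that

$$\|\Gamma(T)x\|_r\le\|x\|_p\qquad\text{whenever}\qquad\|T\|^2\le\frac{p-1}{r-1},\quad 1<p<r<\infty. \tag{1.1}$$

Gross [8] showed that this is equivalent to a logarithmic Sobolev inequality with constant 2. The same estimate was obtained by Carlen and Lieb [7] for fermions and by Biane [2] for the $q$-deformed commutation relations. It was extended to free products in [11] and to mixed $q$-Gaussians in [12]. Królak [13] studied hypercontractivity for Yang–Baxter deformations. For non-tracial states the constants change [14, 21].

All of these are *functors of white noise* in the sense of Kümmerer. Guţă and Maassen [9] constructed a much larger supply of such functors from the generalised Brownian motions of Bożejko and Speicher [5], that is, from positive definite functions on pair partitions. The non-commutative proofs of (1.1) in [2, 7, 11, 12] go through spin matrix models, which are not available in this generality. We therefore ask which functors are hypercontractive, and what property is responsible for Nelson's constant.

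We answer this for tracial vacuum states. In Section 3 we introduce the *sectors* of a functor. These are the right $\Gamma(\mathcal K)$-submodules of the Fock space over $\mathcal L\oplus\mathcal K$ which are invariant under the orthogonal group of $\mathcal K$. Let $d_l$ be the infimum of the dimensions of sectors with $l$ particles in $\mathcal L$. The central result is that, for $1<p<2$ and $0<\lambda\le1$,

$$\big\|\Gamma\big(\lambda\sqrt{p-1}\big)\big\|_{p\to2}\ \le\ \sup_{l\ge0}\lambda^{2l}\,d_l^{\frac12-\frac1p}\ \le\ \|\Gamma(\lambda)\|_{p\to2}. \tag{1.2}$$

Thus sectors of small dimension are the only obstruction, apart from Nelson's factor $\sqrt{p-1}$.

The left inequality is proved in Section 4. We show that an almost maximising vector in the Jones basic construction [10] is almost invariant. The use of an Euler–Lagrange equation goes back to Rothaus [18] and was recently applied to free groups by Yao [22]. The commutation of the gradient with the semigroup is the mechanism of Bakry and Émery [1]; in [20] it yields the weaker, modified logarithmic Sobolev inequality. The new step is Lemma 4.4, which combines estimates for the left and right actions on a bimodule with no loss in the constant.

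In Section 5 we deduce that the logarithmic Sobolev constant $C_\Gamma$ satisfies

$$\beta\le C_\Gamma\le\beta+2,\qquad \beta=\sup_{l\ge1}\frac1{2l}\log^+\frac1{d_l}.$$

We also show that (1.1) follows from the single inequality

$$|\tau(xyz)|\le\|x\|_2\|y\|_2\|z\|_2,\qquad x\in\Gamma(K_1\oplus K_2),\ y\in\Gamma(K_2\oplus K_3),\ z\in\Gamma(K_3\oplus K_1). \tag{1.3}$$

In the last section we check (1.3) for commutation relations of Wick type, which recovers the theorems of Nelson, Carlen–Lieb and Biane. We then turn to the functions $\mathbf t_q$ of [5], the main example of [9]. Their logarithmic Sobolev constant equals 2 for $|q|\le\frac12$ and for $q=\pm1$, but it tends to infinity as $|q|\uparrow1$. We do not locate $C_\Gamma$ inside $[\beta,\beta+2]$ in general, nor do we find the exact value of $q$ at which (1.1) first fails.

## 2 Definitions and description of the semigroup

One-particle spaces are real separable Hilbert spaces. Inner products are linear in the second variable. A number $c$ also denotes that multiple of the identity.

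**Definition 2.1.** A *tracial functor of white noise* assigns to each space $K$ a von Neumann algebra $\Gamma(K)$ with a faithful normal tracial state $\tau$. To each contraction $T:K\to K'$ it assigns a unital, completely positive, trace preserving map $\Gamma(T)$. We require

$$\Gamma(1)=\mathrm{id},\qquad\Gamma(ST)=\Gamma(S)\Gamma(T),\qquad\Gamma(\{0\})=\mathbb C,$$

and that $\Gamma(T_n)x\to\Gamma(T)x$ weakly whenever $T_n\to T$ weakly.

This is the definition of [9, Section 5], restricted to faithful traces. As shown there, isometries are sent to embeddings and orthogonal projections to conditional expectations. For $K_0\subset K$ we regard $\Gamma(K_0)$ as a subalgebra of $\Gamma(K)$, with expectation $E_{K_0}$. Functoriality gives $E_{K_1\oplus K_3}E_{K_2\oplus K_3}=E_{K_3}$.

Each $\Gamma(T)$ contracts every $L^p$ norm. We write $\mathcal F(K)=L^2(\Gamma(K))$, and $\mathcal F(T)$ for the extension of $\Gamma(T)$ to this space. Every contraction has the form $I_2^*I_1$ with $I_1,I_2$ isometries, so $\mathcal F(T^*)=\mathcal F(T)^*$. The norms $\|\Gamma(c)\|_{p\to r}$ are taken over an infinite dimensional $K$. We shall often use that on such a space every contraction is a weak limit of orthogonal operators.

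**Lemma 2.2.** *On $\mathcal F(K\oplus H)$ there is a selfadjoint operator $N_K$ with spectrum in $\{0,1,2,\dots\}$ such that $\mathcal F(c\oplus1)=c^{N_K}$ for $0\le c\le1$.*

*Proof.* The operators $\mathcal F(e^{-t}\oplus1)$ form a continuous selfadjoint contraction semigroup $e^{-tN_K}$. For a unit vector $u\in\ell^2$ put $I_u(f\oplus h)=(f\otimes u)\oplus h$. Then

$$\langle\xi,\mathcal F(\langle u,v\rangle\oplus1)\xi\rangle=\langle\mathcal F(I_u)\xi,\mathcal F(I_v)\xi\rangle$$

is a continuous positive definite kernel on the sphere of $\ell^2$. By Schoenberg's theorem [19] it is a power series in $\langle u,v\rangle$ with nonnegative coefficients. Uniqueness of Laplace transforms shows that the spectral measure of $\xi$ lives on the integers. ∎

Let $K'$ be a copy of $K$. Rotation of $K\oplus K'$ by the angle $t$ induces a unitary group $U_t=e^{t\delta}$ on $\mathcal F(K\oplus K'\oplus H)$.

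**Lemma 2.3.** *A vector $\xi\in\mathcal F(K\oplus H)$ lies in the domain of $\delta$ if and only if it lies in that of $N_K^{1/2}$. In that case $\|\delta\xi\|=\|N_K^{1/2}\xi\|$, and for $0<c,\mu\le1$ and any contraction $S$ on $H$,*

$$\delta\,\mathcal F(c\oplus S)\xi=\frac c\mu\,\mathcal F(c\oplus\mu\oplus S)\,\delta\xi. \tag{2.1}$$

*Proof.* For small $s,t$, functoriality gives

$$\langle U_s\xi,\mathcal F(1\oplus\mu\oplus1)U_t\xi\rangle=\langle\xi,(\cos s\cos t+\mu\sin s\sin t)^{N_K}\xi\rangle.$$

The case $s=0$ proves the statements about the domain and the norm. Differentiating in $s$ and $t$, first for eigenvectors of $N_K$, we get $\langle\delta\xi,\mu^{N_{K'}}\delta\xi\rangle=\mu\|\delta\xi\|^2$ for all $\mu$. Hence $N_{K'}\delta\xi=\delta\xi$. Since $U_t$ commutes with $\mathcal F(c\oplus c\oplus S)$, equation (2.1) follows. ∎

Write $N$ for the number operator of the whole space. For completeness we include the form of Gross's argument [8, 17] that we need.

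**Proposition 2.4.** *For $C>0$ and $b\ge0$ the following are equivalent:*

*(i) $\tau(|x|^2\log|x|^2)\le C\|N^{1/2}x\|_2^2+b$ for all unit vectors $x$ in the domain of $N^{1/2}$;*

*(ii) $\|\Gamma(T)\|_{p\to r}\le e^{b(1/p-1/r)}$ whenever $1<p<r<\infty$ and $\|T\|^{4/C}\le\frac{p-1}{r-1}$;*

*(iii) $\|\Gamma(e^{-t(s)})\|_{p\to2}\le e^{bs}$ for small $s=\frac1p-\frac12>0$, with some function $t(s)=Cs+o(s)$.*

*Proof.* Clearly (ii) implies (iii). For a unit vector $x$, Jensen's inequality gives $\log\|e^{-tN}x\|_2\ge-t\|N^{1/2}x\|_2^2$. Also $s^{-1}\log\|x\|_p\to-\tau(|x|^2\log|x|^2)$ as $s\downarrow0$. Thus (iii) implies (i).

Assume (i), and let $x$ be bounded, positive and invertible. For functions $\phi,\psi$ and $0<c<1$,

$$\tau\big(\phi(x)(1-\Gamma(c))\psi(x)\big)=\tfrac12\iint(\phi(u)-\phi(v))(\psi(u)-\psi(v))\,d\varpi(u,v),$$

where $\varpi(I\times J)=\tau\big(1_I(x)\Gamma(c)1_J(x)\big)$ is a positive symmetric measure. We have

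$$(u-v)(u^{r-1}-v^{r-1})\ge\frac{4(r-1)}{r^2}\,(u^{r/2}-v^{r/2})^2.$$

Letting $c\uparrow1$ therefore gives $\tau(x^{r-1}Nx)\ge\frac{4(r-1)}{r^2}\|N^{1/2}x^{r/2}\|_2^2$ for $x$ in the domain of $N$.

Now put $x_t=e^{-tN}x$ and $r(t)=1+(p-1)e^{4t/C}$, and let $y_t$ be $x_t^{r/2}$ normalised in $L^2$. Then

$$\frac d{dt}\log\|x_t\|_{r}\le\frac{\dot r}{r^2}\Big(\tau(y_t^2\log y_t^2)-C\|N^{1/2}y_t\|_2^2\Big)\le\frac{\dot r}{r^2}\,b.$$

Integration proves (ii) for scalar $T$ and positive $x$. For general $x$, complete positivity gives $\Gamma(c)x=(\Gamma(c)|x^*|)^{1/2}v\,(\Gamma(c)|x|)^{1/2}$ with $\|v\|\le1$, and Hölder's inequality applies. Finally, $\Gamma(T)=\Gamma(T/\|T\|)\Gamma(\|T\|)$. ∎

**Definition 2.5.** The *logarithmic Sobolev constant* $C_\Gamma\in[0,\infty]$ is the infimum of the $C$ for which (i) holds with $b=0$.

Nelson's inequality (1.1) is thus equivalent to $C_\Gamma\le2$.

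## 3 The sectors of a functor

Fix infinite dimensional spaces $\mathcal L$ and $\mathcal K$, and put $M=\Gamma(\mathcal K)$ and $A=\Gamma(\mathcal L\oplus\mathcal K)$. Let $\mathcal B$ be the algebra of bounded operators on $\mathcal F(\mathcal L\oplus\mathcal K)$ which commute with right multiplication by $M$. Let $\mathsf e\in\mathcal B$ be the projection onto $\mathcal F(\mathcal K)$.

We use the standard properties of this basic construction (see [10] and [6, Appendix F]). The projection $\mathsf e$ has central support 1, and $\mathsf e\mathcal B\mathsf e=M\mathsf e$. There is a faithful normal semifinite trace with $\mathrm{Tr}(y\mathsf ez)=\tau(yz)$ for $y,z\in A$. The span of $A\mathsf eA$ is weakly dense in $\mathcal B$ and dense in $L^2(\mathcal B)$. The trace of a projection is the dimension of its range as an $M$-module.

An operator $O\in\mathcal O(\mathcal K)$ acts on $\mathcal B$ by the trace preserving automorphism $\alpha_O=\mathrm{Ad}\,\mathcal F(1\oplus O)$. For $0<\mu\le1$, the algebra $M$ lies in the multiplicative domain of $\Gamma(\mu\oplus1)$. Hence

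$$D=\mathcal F(\mu\oplus1)=\sum_{l\ge0}\mu^l\mathsf e_l$$

and its spectral projections $\mathsf e_l$ are invariant elements of $\mathcal B$. Note that $\mathsf e_0=\mathsf e$.

For any space $\mathcal R$ define the subspace

$$\mathcal X(\mathcal L|\mathcal K|\mathcal R)=\overline{\mathrm{lin}}\,\{yz:\ y\in\Gamma(\mathcal L\oplus\mathcal K),\ z\in\Gamma(\mathcal K\oplus\mathcal R)\}\subset\mathcal F(\mathcal L\oplus\mathcal K\oplus\mathcal R).$$

We have $\langle yz,y'z'\rangle=\tau\big(E_{\mathcal K}(y^*y')E_{\mathcal K}(z'z^*)\big)$. This is therefore the relative tensor product of $\mathcal F(\mathcal L\oplus\mathcal K)$ and $\mathcal F(\mathcal K\oplus\mathcal R)$ over $M$. It carries the normal representation of $\mathcal B$ given by

$$B(yz)=(By)z. \tag{3.1}$$

From now on $\mathcal R$ is a copy of $\mathcal L$, and $\tilde z\in\Gamma(\mathcal K\oplus\mathcal R)$ denotes the copy of $z\in A$.

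**Lemma 3.1.** *The map $y\mathsf ez\mapsto y\tilde z$ extends to a unitary from $L^2(\mathcal B)$ onto $\mathcal X=\mathcal X(\mathcal L|\mathcal K|\mathcal R)$. It transforms left multiplication into (3.1), $\alpha_O$ into $\mathcal F(1\oplus O\oplus1)$, and $\zeta\mapsto D\zeta D$ into $\mathcal F(\mu\oplus1\oplus\mu)$.*

*Proof.* We have $\mathrm{Tr}\big((y\mathsf ez)^*y'\mathsf ez'\big)=\tau\big(E_{\mathcal K}(y^*y')E_{\mathcal K}(z'z^*)\big)$, so the map is isometric. The other statements are checked on the elements $y\mathsf ez$. For the last one, use $Dy\mathsf ezD=\Gamma(\mu\oplus1)(y)\,\mathsf e\,\Gamma(\mu\oplus1)(z)$. ∎

We identify $L^2(\mathcal B)$ with $\mathcal X$. Taking weak limits of orthogonal operators, we see that $\mathcal X$ is invariant under $\mathcal F(1\oplus T\oplus1)$ for all contractions $T$. In particular, $\Pi=\mathcal F(1\oplus0\oplus1)$ projects onto the $\mathcal O(\mathcal K)$-invariant elements of $\mathcal X$. For $0<c<1$ put

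$$Q=\mathcal F(\mu\oplus c\oplus\mu),\qquad\text{so that}\qquad Q\zeta=\operatorname*{w-lim}_{n\to\infty}D\alpha_n(\zeta)D \tag{3.2}$$

for suitable $\alpha_n=\alpha_{O_n}$. Then $Q$ is a positive contraction on the Hilbert space $L^2(\mathcal B)$. It preserves the positive cone and commutes with taking adjoints.

**Lemma 3.2.** *For $a,b,a',b'\in L^4(\mathcal B)$,*

$$|\langle ab,Q(a'b')\rangle|^2\le\langle aa^*,Q(a'a'^*)\rangle\,\langle b^*b,Q(b'^*b')\rangle.$$

*In particular, $\langle\zeta,Q\zeta\rangle^2\le\langle|\zeta^*|,Q|\zeta^*|\rangle\langle|\zeta|,Q|\zeta|\rangle$ for $\zeta\in L^2(\mathcal B)$.*

*Proof.* Apply the Cauchy–Schwarz inequality to

$$\langle ab,D\alpha_n(a'b')D\rangle=\mathrm{Tr}\big[(a^*D\alpha_n(a'))\,(\alpha_n(b')Db^*)\big]$$

and let $n\to\infty$. For the second statement write $\zeta=v|\zeta|$, and take $a=a'=v|\zeta|^{1/2}$ and $b=b'=|\zeta|^{1/2}$. ∎

Let $\mathcal K'$ be a copy of $\mathcal K$. We mark with a $+$ the objects obtained when $\mathcal K$ is replaced by $\mathcal K\oplus\mathcal K'$. On $\mathcal X^+\subset\mathcal F(\mathcal L\oplus\mathcal K\oplus\mathcal K'\oplus\mathcal R)$ we put

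$$Q^+=\mathcal F(\mu\oplus c\oplus\mu\oplus\mu).$$

This operator extends $Q$ and is also of the form (3.2), so Lemma 3.2 applies to it. The next lemma says that the new variables $\mathcal K'$ can be absorbed into $\mathcal R$.

**Lemma 3.3.** *The inclusion $\mathcal X\subset\mathcal X^+$ is induced by a normal, trace preserving $^*$-homomorphism $\iota:\mathcal B\to\mathcal B^+$, which need not be unital. If $W\in\mathcal B$ satisfies $\langle\zeta,Q\zeta\rangle\le\langle\zeta,W\zeta\rangle$ on $\mathcal X$, then*

$$\langle\zeta,Q^+\zeta\rangle\le\langle\zeta,\iota(W)\zeta\rangle\qquad\text{for all }\zeta\in\iota(1)\mathcal X^+.$$

*Proof.* Let $\iota(B)$ act by (3.1) on $\mathcal X(\mathcal L|\mathcal K|\mathcal K')\subset\mathcal F(\mathcal L\oplus\mathcal K\oplus\mathcal K')$, and by zero on the orthogonal complement. This operator belongs to $\mathcal B^+$.

Since $E_{\mathcal K\oplus\mathcal K'}=E_{\mathcal K}$ on $A$, the operators $\iota(y\mathsf ez)$ and $y\mathsf e^+z$ agree on that subspace. Both vanish on its complement, so they are equal. The normal traces $\mathrm{Tr}^+\circ\iota$ and $\mathrm{Tr}$ therefore agree on $\mathsf e\mathcal B\mathsf e$, and hence everywhere. It also follows that $\iota$ induces the inclusion.

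By Lemma 3.1 for $\mathcal B^+$, we have $\iota(1)\mathcal X^+=\mathcal X(\mathcal L|\mathcal K|\mathcal K'\oplus\mathcal R)$, and $\iota(W)$ acts there by (3.1). Choose an orthogonal map from $\mathcal K'\oplus\mathcal R$ onto $\mathcal R$. Its second quantisation carries this space onto $\mathcal X$, commutes with (3.1), and transforms $Q^+$ into $Q$. ∎

**Definition 3.4.** A *sector* is a nonzero $\mathcal O(\mathcal K)$-invariant projection $P\in\mathcal B$. It has *degree* $l$ if $P\le\mathsf e_l$. We put

$$d_l=\inf\{\mathrm{Tr}\,P:\ P\text{ is a sector of degree }l\},\qquad \nu_p(\lambda)=\sup_{l\ge0}\lambda^{2l}d_l^{\frac12-\frac1p},$$

where $\inf\emptyset=\infty$ and $1<p<2$. The *triangle constant* $\kappa\in[1,\infty]$ is the least constant such that

$$|\tau(xyz)|\le\kappa\,\|x\|_2\|y\|_2\|z\|_2$$

for all $x,y,z$ as in (1.3), with $K_1,K_2,K_3$ infinite dimensional.

**Remarks.** 1) The invariant elements of $M$ are scalars, so $d_0=1$.

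2) If $P$ is any sector and $\mathsf e_lP\ne0$, then $\mathrm{Tr}\,P\ge d_l$. Indeed, the range projection of $\mathsf e_lP$ is a sector of degree $l$, equivalent to a subprojection of $P$.

**Proposition 3.5.** $\kappa^{-2}=\inf_l d_l$.

*Proof.* Put $d=\inf_ld_l$. By Remark 2 this is the infimum of the traces of all sectors. For $S\in\mathcal B\cap L^2(\mathcal B)$ and $y,z\in A$ we have

$$\langle y,Sz^*\rangle=\mathrm{Tr}\big((y\mathsf ez)^*S\big)=\tau(\tilde z^*y^*S), \tag{3.3}$$

where on the right $S$ is regarded as an element of $\mathcal X$.

A sector $P$ of finite trace is an element of $\mathcal F(\mathcal L\oplus\mathcal R)$. Hence (3.3) gives $1=\|P\|\le\kappa(\mathrm{Tr}\,P)^{1/2}$, and so $d\ge\kappa^{-2}$.

Conversely, suppose $d>0$. Let $S$ be the orthogonal projection onto $\mathcal X$ of some $x\in\Gamma(\mathcal L\oplus\mathcal R)$. Then $S$ is invariant, so the nonzero spectral projections of $|S|$ are sectors. Chebyshev's inequality gives $\|S\|\le d^{-1/2}\|S\|_2\le d^{-1/2}\|x\|_2$. Since $\tau(\tilde z^*y^*x)=\tau(\tilde z^*y^*S)$, equation (3.3) gives $\kappa\le d^{-1/2}$. ∎

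**Proposition 3.6.** *For $1<p<2$ and $0<\lambda\le1$ we have $\nu_p(\lambda)\le\|\Gamma(\lambda)\|_{p\to2}$.*

*Proof.* Let $P$ be a sector of degree $l$ and finite trace, and let $x\in\mathcal F(\mathcal L\oplus\mathcal R)$ be the corresponding vector. By Lemma 3.1, $\|x\|_2^2=\mathrm{Tr}\,P$ and $\Gamma(\lambda)x=\lambda^{2l}x$.

Since $\mathsf e$ has central support 1, we can write $P=\sum_iv_iv_i^*$ with partial isometries $v_i\in\mathcal B\mathsf e$. The vectors $\xi_i=v_i1\in L^2(A)$ satisfy $\sum_i\|\xi_i\|_2^2=\mathrm{Tr}\,P$. Approximating $\xi_i$ by elements of $A$ shows that $v_iv_i^*$ corresponds to $\xi_i\tilde\xi_i^*$. Hence the norm of $x$ in $L^1(\tau)$ is at most $\mathrm{Tr}\,P$.

Hölder's inequality now gives $\|x\|_p\le(\mathrm{Tr}\,P)^{1/p}$. Therefore $\|\Gamma(\lambda)\|_{p\to2}\ge\lambda^{2l}(\mathrm{Tr}\,P)^{1/2-1/p}$. ∎

## 4 Almost maximising vectors

Throughout this section we fix parameters with

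$$1<p<2,\qquad\theta=p-1,\qquad0<\mu\le1,\qquad0<c<\theta\mu.$$

We assume that $\nu=\nu_p(\sqrt\mu)$ is finite. Norms refer to $\mathrm{Tr}$, and we write $|\zeta|_Q=\langle\zeta,Q\zeta\rangle^{1/2}$. Our aim is the estimate $|\zeta|_Q\le\nu\|\zeta\|_p$. We begin with invariant elements.

**Lemma 4.1.** *If $y\in L^2(\mathcal B)_+$ is invariant, then $|y|_Q\le\nu\|y\|_p$.*

*Proof.* We have $|y|_Q^2=\mathrm{Tr}(yDyD)\le\|Dy\|_2^2$. Let $P$ be a sector of finite trace, and let $l$ be minimal with $\mathsf e_lP\neq0$. Then $\mathrm{Tr}\,P\ge d_l$, so

$$\|DP\|_2^2\le\mu^{2l}\,\mathrm{Tr}\,P\le\nu^2d_l^{2/p-1}\,\mathrm{Tr}\,P\le\nu^2(\mathrm{Tr}\,P)^{2/p}.$$

For $y=\sum_iy_iP_i$ with orthogonal sectors $P_i$, it follows that

$$\|Dy\|_2^2\le\nu^2\sum_i(y_i^p\,\mathrm{Tr}\,P_i)^{2/p}\le\nu^2\|y\|_p^2.$$

The general case follows by spectral approximation. ∎

We do not yet know that $Q^{1/2}$ is bounded from $L^p$ to $L^2$. We therefore replace $s^p$ by a function comparable to $s^2$. For $\varepsilon>0$ and $s\ge0$ put

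$$w(s)=(s+\varepsilon)^{p-2}+\varepsilon,\qquad f(s)=s\,w(s),\qquad F(s)=p\int_0^sf,\qquad\Phi(\zeta)=\mathrm{Tr}\,F(|\zeta|).$$

Then $w$ is decreasing, $\varepsilon\le f'\le w(0)$, and $f(s)/s^\theta$ is increasing. For $x,y\in L^2(\mathcal B)_+$ we have Klein's inequalities

$$\Phi(y)\ge\Phi(x)+p\langle f(x),y-x\rangle+\tfrac{p\varepsilon}2\|y-x\|_2^2, \tag{4.1}$$

$$\Phi(y)\le\Phi(x)+\tfrac p2\,\mathrm{Tr}\big(w(x)(y^2-x^2)\big). \tag{4.2}$$

For scalars these express $F''\ge p\varepsilon$ and the concavity of $s\mapsto F(\sqrt s)$. For $x,y$ with finite spectrum, multiply the scalar inequalities by the traces of the products of spectral projections and sum. The general case follows by approximation.

The set $\mathcal C=\{x\in L^2(\mathcal B)_+:\Phi(x)\le1\}$ is bounded, and by (4.1) it is closed and convex. Put

$$\Lambda=\sup_{x\in\mathcal C}|x|_Q^2\in(0,\infty).$$

Since $\Phi(\zeta)=\Phi(\zeta^*)$, Lemma 3.2 gives

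$$|\zeta|_Q^2\le\Lambda\qquad\text{for all }\zeta\in L^2(\mathcal B)\text{ with }\Phi(\zeta)\le1. \tag{4.3}$$

**Lemma 4.2.** *For $0\ne x\in\mathcal C$ and all $\zeta\in L^2(\mathcal B)$,*

$$\langle\zeta,Q\zeta\rangle\le\frac{\Lambda}{\langle x,f(x)\rangle}\,\langle\zeta,w(x)\zeta\rangle.$$

*Proof.* Scale $\zeta$ so that $\langle\zeta,w(x)\zeta\rangle=\langle x,f(x)\rangle$. Then (4.2) with $y=|\zeta^*|$ gives $\Phi(\zeta)\le1$, and (4.3) applies. ∎

The supremum $\Lambda$ need not be attained. The following substitute is an instance of the variational principle of Borwein and Preiss [3].

**Lemma 4.3.** *Let $0<\gamma<\min(1,\Lambda)$. There exist $x,\bar x\in\mathcal C$ and $\sigma>0$ such that $|x|_Q^2\ge\Lambda-\gamma$ and*

$$\sigma f(x)=(1-\gamma)Qx+\gamma Q\bar x. \tag{4.4}$$

*Proof.* Put $J_0(y)=|y|_Q^2$. Recursively choose $x_n\in\mathcal C$ with

$$J_n(x_n)\ge\sup_{\mathcal C}J_n-\gamma8^{-n},\qquad J_n(x_n)\ge J_n(x_{n-1})\quad(n\ge1),$$

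and set $J_{n+1}(y)=J_n(y)-\gamma2^{-n-1}|y-x_n|_Q^2$. Then

$$\gamma2^{-n-1}|x_{n+1}-x_n|_Q^2=J_n(x_{n+1})-J_{n+1}(x_{n+1})\le\sup_{\mathcal C} J_n-J_n(x_n)\le\gamma8^{-n}.$$

Thus $(x_n)$ is Cauchy for $|\cdot|_Q$, and any weak cluster point $x\in\mathcal C$ satisfies $|x_n-x|_Q\to0$.

Let $\bar x=\sum_n2^{-n-1}x_n\in\mathcal C$. The $J_n$ converge uniformly on $\mathcal C$ to

$$J(y)=(1-\gamma)|y|_Q^2+2\gamma\langle y,Q\bar x\rangle-\text{const}.$$

Hence $x$ maximises $J$ on $\mathcal C$, and $|x|_Q^2\ge J(x)\ge J_0(x_0)\ge\Lambda-\gamma$.

Denote the right side of (4.4) by $h$. It is positive and nonzero. Differentiating $J$ along segments gives $\langle h,x-y\rangle\ge0$ for all $y\in\mathcal C$. Choose $\sigma$ so that $y=f^{-1}(h/\sigma)$ satisfies $\Phi(y)=1$. By (4.1),

$$1\ge\Phi(x)\ge1+\tfrac p\sigma\langle h,x-y\rangle+\tfrac{p\varepsilon}2\|x-y\|_2^2.$$

Therefore $x=y$. ∎

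We now regard $x\in L^2(\mathcal B)_+$ as an element of $L^2(\mathcal B^+)$. Let $k\in\mathcal B^+$ be its kernel projection. Let $\mathsf L$ and $\mathsf R$ be the strongly commuting operators of left and right multiplication by $x$ on $L^2(\mathcal B^+)$. The functions

$$f^{[1]}(a,b)=\frac{f(a)-f(b)}{a-b},\qquad m(a,b)=\frac{f(a)+f(b)}{a+b}$$

extend continuously to $[0,\infty)^2$, with values in $[\varepsilon,w(0)]$. They satisfy

$$f^{[1]}\ge\theta\,m. \tag{4.5}$$

Indeed, if $a/b=e^{2u}>1$, then $f(a)/f(b)\ge e^{2\theta u}$. Hence

$$\frac{f(a)-f(b)}{f(a)+f(b)}\ge\tanh\theta u\ge\theta\tanh u=\theta\,\frac{a-b}{a+b}.$$

**Lemma 4.4.** *Let $x\in L^2(\mathcal B)_+$ and $\rho>0$. Suppose that $Qx\le\rho f(x)$, and that $\langle\zeta,Q\zeta\rangle\le\rho\langle\zeta,w(x)\zeta\rangle$ on $L^2(\mathcal B)$. Then*

$$\langle\zeta,Q^+\zeta\rangle\le\rho\,\langle\zeta,m(\mathsf L,\mathsf R)\zeta\rangle\qquad\text{for all }\zeta\in L^2(\mathcal B^+)\text{ with }k\zeta k=0.$$

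*Proof.* Let $\psi\in\mathcal B^+\cap L^2(\mathcal B^+)$ and $\zeta=x\psi+\psi x$. Since $x\psi\in\iota(1)\mathcal X^+$, Lemma 3.3 gives

$$\langle x\psi,Q^+(x\psi)\rangle\le\rho\langle x\psi,f(x)\psi\rangle.$$

Applying this to $\psi^*$ and taking adjoints,

$$\langle\psi x,Q^+(\psi x)\rangle\le\rho\langle\psi x,\psi f(x)\rangle.$$

For the cross term we use Lemma 3.2 with $a=\psi x^{1/2}$, $b=a'=x^{1/2}$ and $b'=x^{1/2}\psi$. Since $Q^+$ is selfadjoint and $Q^+x=Qx$,

$$2|\langle\psi x,Q^+(x\psi)\rangle|\le\langle\psi x\psi^*,Qx\rangle+\langle\psi^*x\psi,Qx\rangle\le\rho\langle\psi x,f(x)\psi\rangle+\rho\langle x\psi,\psi f(x)\rangle.$$

The sum of the three estimates is

$$\langle\zeta,Q^+\zeta\rangle\le\rho\,\langle x\psi+\psi x,\ f(x)\psi+\psi f(x)\rangle=\rho\,\langle\zeta,m(\mathsf L,\mathsf R)\zeta\rangle.$$

It remains to prove that these vectors $\zeta$ are dense in $\{k\zeta k=0\}$. Let $\xi$ be orthogonal to all of them, and put $k_n=1_{[0,n]}(x)$. Testing with $k_n\psi k_n$ gives $(\mathsf L+\mathsf R)k_n\xi k_n=0$. Hence $k_n\xi k_n=k\xi k$ for every $n$, and so $\xi=k\xi k$. ∎

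The rotations $U_t$ of Lemma 2.3, applied to $\mathcal K\oplus\mathcal K'$, act on $L^2(\mathcal B^+)$ through automorphisms of $\mathcal B^+$.

**Lemma 4.5.** *The element $x$ of Lemma 4.3 lies in the domain of $\delta$. Its derivative $\eta=\delta x$ satisfies $k\eta k=0$ and*

$$\sigma f^{[1]}(\mathsf L,\mathsf R)\eta=(1-\gamma)\frac c\mu\,Q^+\eta+\gamma\,\delta Q\bar x. \tag{4.6}$$

*Proof.* By Lemma 2.3, $\delta Q$ is bounded on $\mathcal X$, with norm at most $\sup_n\sqrt n\,c^n$. So (4.4) shows that $f(x)$ lies in the domain of $\delta$.

Put $x_t=U_tx$, and let $\mathsf L_t=U_t\mathsf LU_t^*$ be left multiplication by $x_t$. Then

$$U_tf(x)-f(x)=f(x_t)-f(x)=f^{[1]}(\mathsf L_t,\mathsf R)(x_t-x).$$

The last identity is clear for polynomials after cutting down on both sides by bounded spectral projections. It extends to $f$ by uniform approximation of $f'$.

As $t\to0$ we have $\mathsf L_t\to\mathsf L$ in the strong resolvent sense. Since $1/f^{[1]}$ is bounded and continuous, $f^{[1]}(\mathsf L_t,\mathsf R)^{-1}$ converges strongly to $f^{[1]}(\mathsf L,\mathsf R)^{-1}$. Hence $x_t$ is differentiable at $0$, and $\delta f(x)=f^{[1]}(\mathsf L,\mathsf R)\eta$. Applying $\delta$ to (4.4) and using (2.1) gives (4.6).

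Finally, $kx_tk$ is positive for all real $t$ and vanishes at $t=0$. Its derivative $k\eta k$ is therefore zero. ∎

We can now prove the main result of this section.

**Theorem 4.6.** *For all $\zeta\in L^2(\mathcal B)\cap L^p(\mathcal B)$ we have $\langle\zeta,Q\zeta\rangle\le\nu^2\|\zeta\|_p^2$.*

*Proof.* We split the proof into three steps.

*1. The supremum $\Lambda$ is approached by invariant elements.* Fix $\varepsilon$, and take $x,\bar x,\sigma$ as in Lemma 4.3. From (4.4) we obtain

$$Qx\le\frac\sigma{1-\gamma}f(x),\qquad\sigma\langle x,f(x)\rangle\ge(1-\gamma)(\Lambda-\gamma).$$

Together with Lemma 4.2, this shows that the hypotheses of Lemma 4.4 hold with

$$\rho=\frac{\sigma\Lambda}{(1-\gamma)(\Lambda-\gamma)}.$$

It also shows that $\sigma$ stays bounded away from zero as $\gamma\to0$, because $\langle x,f(x)\rangle$ is bounded on $\mathcal C$.

Take the inner product of (4.6) with $\eta$. Use (4.5) on the left and Lemma 4.4 on the right. The result is

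$$\sigma\Big(\theta-\frac c\mu\cdot\frac\Lambda{\Lambda-\gamma}\Big)\langle\eta,m(\mathsf L,\mathsf R)\eta\rangle\le\gamma\,\|\delta Q\bar x\|_2\,\|\eta\|_2.$$

Since $c<\theta\mu$, $m\ge\varepsilon$, and $\delta Q$ is bounded on $\mathcal C$, we conclude that $\|\eta\|_2=O(\gamma)$. By Lemmas 2.2 and 2.3,

$$\|x-\Pi x\|_2\le\|N_{\mathcal K}^{1/2}x\|_2=\|\eta\|_2.$$

Moreover $\Pi x\in\mathcal C$, as it is a weak limit of elements $\alpha_O(x)$. Letting $\gamma\to0$, we see that $\Lambda$ is the supremum of $|y|_Q^2$ over invariant $y\in\mathcal C$.

*2. Estimate of $\Lambda$.* Put $a=\varepsilon/\theta$. The inequality between the arithmetic and geometric means gives $(s-a)_+^\theta(s+\varepsilon)^{1-\theta}\le s$. Hence $F(s)\ge(s-a)_+^p$. We also have $F(s)\ge\frac p2w(a)s^2$ for $s\le a$.

Split an invariant $y\in\mathcal C$ as $y=(y-a)_++\min(y,a)$. The first term has $L^p$ norm at most 1. The second has squared $L^2$ norm at most $2/(p\,w(a))$. By Lemma 4.1,

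$$\Lambda^{1/2}\le\nu+\Big(\frac2{p\,w(a)}\Big)^{1/2}.$$

The last term tends to zero with $\varepsilon$.

*3. Removal of $\varepsilon$.* If $\|\zeta\|_p<1$, then $\Phi(\zeta)\le\|\zeta\|_p^p+\frac p2\varepsilon\|\zeta\|_2^2\le1$ for small $\varepsilon$. Hence (4.3) and step 2 give $|\zeta|_Q\le\nu$. ∎

## 5 Hypercontractivity

We now return from $\mathcal B$ to the algebra $M$.

**Theorem 5.1.** *Every tracial functor of white noise satisfies (1.2).*

*Proof.* The right inequality is Proposition 3.6. For the left one we may assume $\nu_p(\lambda)<\infty$. Apply Theorem 4.6 with $\mu=\lambda^2$ to $\zeta=x\mathsf e$, where $x\in M$. This element has the same $L^p$ norms as $x$, and it corresponds to the vector $x\in\mathcal X$. We obtain $\|\Gamma(\sqrt c)x\|_2\le\nu_p(\lambda)\|x\|_p$ for all $c<(p-1)\lambda^2$. Now let $c$ increase to this value. ∎

**Theorem 5.2.** *Suppose that the triangle constant $\kappa$ is finite. Then*

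$$\|\Gamma(T)\|_{p\to r}\le\kappa^{2(1/p-1/r)}\qquad\text{whenever}\qquad\|T\|^2\le\frac{p-1}{r-1},\quad1<p<r<\infty.$$

*In particular, the Loomis–Whitney inequality (1.3) implies Nelson's inequality (1.1).*

*Proof.* Let $s=\frac1p-\frac12$. By Proposition 3.5, $\nu_p(1)=\kappa^{2s}$. Also $-\log\sqrt{p-1}=2s+o(s)$. So Theorem 5.1 with $\lambda=1$ gives condition (iii) of Proposition 2.4, with $C=2$ and $b=2\log\kappa$. ∎

**Remark.** For a generalised Brownian motion the range in (1.1) cannot be enlarged. For bounded selfadjoint $y$ with $\tau(y)=0$ we have

$$\|1+ty\|_p=1+\tfrac{p-1}2t^2\|y\|_2^2+O(t^3).$$

Contractivity therefore forces $(r-1)\|\Gamma(T)y\|_2^2\le(p-1)\|y\|_2^2$. Now let $y$ approach a field $\omega(f)$ and use $\Gamma(T)\omega(f)=\omega(Tf)$.

We come to the general criterion. Put

$$\beta=\beta(\Gamma)=\sup_{l\ge1}\frac1{2l}\log^+\frac1{d_l}.$$

**Theorem 5.3.** *For a tracial functor of white noise the following are equivalent:*

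*(a) $\Gamma(c)$ is bounded from $L^p$ to $L^r$ for some $0<c<1$ and some $1<p<r<\infty$;*

*(b) for all $1<p<r<\infty$, $\Gamma(T)$ is a contraction from $L^p$ to $L^r$ when $\|T\|$ is small enough;*

*(c) $C_\Gamma<\infty$;*

*(d) $\beta<\infty$.*

*Moreover,*

$$\beta\le C_\Gamma\le\beta+2.$$

*Proof.* Proposition 2.4 shows that (c) implies (b), and (b) clearly implies (a).

Assume (a). Interpolating with the contractivity of $\Gamma(c)$ on $L^1$ or on $L^\infty$, we may assume $p<r=2$. Then $\nu_p(c)<\infty$ by Theorem 5.1, which gives (d).

Assume (d). Put $s=\frac1p-\frac12$ and $\lambda=e^{-\beta s}$, so that $\nu_p(\lambda)=1$. Theorem 5.1 gives condition (iii) of Proposition 2.4 with $C=\beta+2$ and $b=0$. This proves (c) and the upper bound.

For the lower bound let $C>C_\Gamma$. Then $\|\Gamma(e^{-t(s)})\|_{p\to2}\le1$ with $t(s)=Cs+o(s)$. By Theorem 5.1, $s\log(1/d_l)\le2l\,t(s)$ for every $l$. Letting $s\to0$ gives $\beta\le C$. ∎

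The classical proof that logarithmic Sobolev inequalities pass to tensor products does not carry over to non-commutative algebras. For functors of white noise we obtain a bound independent of the number of factors.

**Corollary 5.4.** *For $\Gamma=\Gamma_1\otimes\dots\otimes\Gamma_n$ we have $\beta(\Gamma)=\max_i\beta(\Gamma_i)$ and $C_\Gamma\le2+\max_iC_{\Gamma_i}$.*

*Proof.* It suffices to prove the first statement for $n=2$. Then $\mathcal B=\mathcal B_1\bar\otimes\mathcal B_2$ and $\Pi=\Pi_1\otimes\Pi_2$. Tensor products of sectors are sectors, so $\beta(\Gamma)\ge\max_i\beta(\Gamma_i)$, and we may assume this maximum finite.

The sectors of $\Gamma_1$ of degree $i$ and finite trace then generate an atomic algebra, whose minimal projections have trace at least $d_i(\Gamma_1)$. The same holds for $\Gamma_2$. A sector of finite trace below $\mathsf e_i\otimes\mathsf e_j$ belongs to the tensor product of two such algebras. Its trace is therefore at least $d_i(\Gamma_1)d_j(\Gamma_2)$.

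By the argument of Remark 2 in Section 3, it is enough to consider sectors of this form. Thus $d_l(\Gamma)=\min_{i+j=l}d_i(\Gamma_1)d_j(\Gamma_2)$, and the claim follows. ∎

## 6 Examples

We first give a way of estimating $\kappa$. Write $\Gamma_i=\Gamma(K_i)$ and $\Gamma_{ij}=\Gamma(K_i\oplus K_j)$, with expectations $E_i$ and $E_{ij}$. Let $E_0$ be the expectation onto $\Gamma(\{0\})$, and let $\mathcal Y$ be the closed span of $\Gamma_1\Gamma_2$ in $L^2$. In the next lemma only, we allow $\Gamma(\{0\})$ to be a finite dimensional commutative algebra. We denote by $a$ the smallest trace of its minimal projections.

**Lemma 6.1.** *Suppose that for every $x$ in a total subset of $L^2(\Gamma_{12})$ there is $x'\in\mathcal Y$ such that $\tau(xyz)=\tau(x'yz)$ for all $y\in\Gamma_{23}$ and $z\in\Gamma_{31}$. Then $\kappa\le a^{-1/2}$.*

*Proof.* Taking $y\in\Gamma_2$ and $z\in\Gamma_1$ shows that $x'$ is the orthogonal projection of $x$ onto $\mathcal Y$. It therefore suffices to estimate $\tau(xyz)$ for $x$ in the span of $\Gamma_1\Gamma_2$.

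Make a singular value decomposition for each minimal projection of $\Gamma(\{0\})$. This gives $x=\sum_is_iu_iv_i^*$ with $s_i\ge0$, $u_i\in\Gamma_1\pi_i$, $v_i\in\Gamma_2\pi_i$ and

$$E_0(u_i^*u_j)=E_0(v_i^*v_j)=\delta_{ij}\pi_i,$$

where the $\pi_i$ are minimal projections. Then $\|x\|_2^2=\sum_is_i^2\tau(\pi_i)$ and $E_{13}(xy)=\sum_is_iu_iE_3(v_i^*y)$. By orthogonality and Bessel's inequality,

$$\|E_{13}(xy)\|_2^2=\sum_is_i^2\|E_3(v_i^*y)\|_2^2\le\max_is_i^2\,\|y\|_2^2\le a^{-1}\|x\|_2^2\|y\|_2^2.\qquad∎$$

**Proposition 6.2.** *Suppose that $\mathcal F(K)$ is generated from the vacuum $1$ by creation operators $a_i^*(f)$, linear in $f\in K$ and compatible with inclusions of spaces. Suppose that their adjoints annihilate the vacuum and satisfy relations*

$$a_i(f)a_j^*(g)=\delta_{ij}\langle f,g\rangle+\sum_{k,l}t_{ij}^{kl}\,a_k^*(g)a_l(f)$$

*with finite sums. Suppose finally that the fields $a_i(f)+a_i^*(f)$ are left multiplications by elements of $\bigcap_{r<\infty}L^r(\Gamma(K))$. Then $\kappa=1$, and (1.1) holds.*

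*Proof.* Let $x,y,z$ be polynomials in the fields over $K_1\oplus K_2$, $K_2\oplus K_3$ and $K_1\oplus K_3$ respectively. The relations allow us to write $x$ as a linear combination of operators $c_1c_2^*$. Here $c_1,c_2$ are monomials in creation operators, each with argument in $K_1$ or in $K_2$.

An annihilator $a_i(f)$ vanishes on the finite particle vectors over any space orthogonal to $f$. Hence $\langle z,c_1c_2^*y\rangle=0$ unless $c_1$ is a monomial over $K_1$ and $c_2$ is a monomial over $K_2$.

In that case, induction on the degree gives polynomials $u_j$ in the fields over $K_j$ such that $u_j-c_j$ is a sum of monomials ending in an annihilator over $K_j$. Then $u_j=c_j$ on the finite particle vectors over $K_3$. Consequently,

$$\langle z,c_1c_2^*y\rangle=\langle E_3c_1^*z,E_3c_2^*y\rangle=\langle E_3u_1^*z,E_3u_2^*y\rangle=\langle z,u_1u_2^*y\rangle.$$

Thus $\tau(z^*xy)=\tau(z^*x'y)$ with $x'$ a combination of the elements $u_1u_2^*\in\mathcal Y$. This identity extends to bounded $z$, and then to bounded $y$, by density in $L^2$. Now apply Lemma 6.1. ∎

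The proposition covers bosons, fermions, the $q$-deformed and mixed $q$-deformed relations, and the tracial Yang–Baxter deformations of [4].

We turn to the positive definite functions of [5]. Let $|\mathcal V|$ be the number of pairs of a pair partition $\mathcal V$, $\mathrm{cr}(\mathcal V)$ its number of crossings, and $b(\mathcal V)$ its number of connected components under crossing. Then

$$\mathbf t_q(\mathcal V)=|q|^{|\mathcal V|-b(\mathcal V)}(\operatorname{sgn}q)^{\mathrm{cr}(\mathcal V)}.$$

The values $q=1,0,-1$ give the bosonic, free and fermionic functors. For $0<|q|<1$ we use a realisation by free compression.

Let $G(K)$ be the bosonic algebra if $q>0$ and the fermionic algebra if $q<0$, with fields $g(f)$. Form the free product

$$\hat\Gamma(K)=G(K)*\mathbb C^2,$$

where $\mathbb C^2$ is generated by a projection $\pi$ of trace $|q|$. Contractions act letter by letter on reduced words. The corner $\pi\hat\Gamma(K)\pi$, with the trace $\tau/|q|$, is a tracial functor of white noise. Put

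$$\omega(f)=|q|^{-1/2}\,\pi g(f)\pi.$$

The free cumulants of the fields $g(f)$ are the sums over connected pair partitions, with signs in the fermionic case. Compression by $\pi$ multiplies the $n$-th free cumulant by $|q|^{n-1}$ [16, Lecture 14]. Hence a connected component with $j$ pairs receives the weight $|q|^{j-1}$, and the moments of $\omega$ are those prescribed by $\mathbf t_q$. These moments are subgaussian, so they determine the von Neumann algebra generated by the fields.

As in [9], $\Gamma_{\mathbf t_q}(K)$ is the $\mathcal O(\ell^2)$-invariant part of the algebra generated by $\{\omega(f):f\in K\oplus\ell^2\}$. Approximating contractions by orthogonal maps shows that it is a subfunctor of the corner.

**Theorem 6.3.** *Let $0<|q|<1$. The functor $\Gamma_{\mathbf t_q}$ has $\kappa^2\le\max\big(1,\frac{|q|}{1-|q|}\big)$. Its logarithmic Sobolev constant $C_q$ satisfies*

$$\frac12\log\frac{|q|}{2(1-|q|)}\ \le\ C_q\ \le\ 2+\frac12\log^+\frac{|q|}{1-|q|}.$$

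*In particular, Nelson's inequality holds for $|q|\le\frac12$ and fails for $0.991\le|q|<1$.*

*Proof.* We verify the hypothesis of Lemma 6.1 for $\hat\Gamma$. Choose orthonormal bases $\{1,u_i\}$ of $L^2(G(K_1))$ and $\{1,v_j\}$ of $L^2(G(K_2))$ consisting of bounded elements. Let $\pi^\circ$ be the normalisation of $\pi-|q|$. The reduced words in the letters $u_i$, $v_j$, $u_iv_j$ and $\pi^\circ$ form an orthonormal basis of $L^2(\hat\Gamma_{12})$.

Multiply such a word $x$ by a reduced word $y\in\hat\Gamma_{23}$, and expand the product into reduced words. In each term a final segment of $x$ is contracted with letters of $y$. At most one further letter is merged with a letter of $y$, and the initial segment of $x$ is unchanged.

The contraction vanishes unless the final segment consists of letters $v_j$ and $\pi^\circ$. The expectation $E_{13}$ annihilates the term unless the initial segment consists of letters $u_i$ and $\pi^\circ$. The one remaining letter lies in $\hat\Gamma_1\hat\Gamma_2$. Thus either $x\in\hat\Gamma_1\hat\Gamma_2$, or $E_{13}(xy)=0$ for all $y$.

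By Lemma 6.1, the triangle constant of $\hat\Gamma$ is at most $\min(|q|,1-|q|)^{-1/2}$. Renormalising the trace on the corner multiplies this bound by $|q|^{1/2}$, and the bound passes to subfunctors. Since $\beta\le\log\kappa$ by Proposition 3.5, Theorem 5.3 gives the upper estimate for $C_q$.

For the lower estimate take orthonormal vectors $f_1,f_2$ and put $g_i=g(f_i)$. Then $g_1g_2=\pm g_2g_1$, where $\pm$ is the sign of $q$. Therefore

$$x=\omega(f_1)\omega(f_2)\mp\omega(f_2)\omega(f_1)=-|q|^{-1}\pi\big(g_1(1-\pi)g_2\mp g_2(1-\pi)g_1\big)\pi. \tag{6.1}$$

We have $Nx=2x$, and the pairing prescription gives $\|x\|_2^2=2(1-|q|)\neq0$. By (6.1), the support of $x$ has normalised trace at most $2(1-|q|)/|q|$. For $y=x/\|x\|_2$, Jensen's inequality now gives

$$\log\frac{|q|}{2(1-|q|)}\le\tau(|y|^2\log|y|^2)\le2C_q.$$

The left side exceeds 4 when $|q|\ge0.991$. ∎

Finally, the equivalent conditions of Theorem 5.3 can fail, even for a single bounded field.

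**Theorem 6.4.** *There is a tracial generalised Brownian motion with bounded fields such that $\Gamma(c)$ is unbounded from $L^p$ to $L^r$ for every $0<c\le1$ and all $1\le p<r\le\infty$.*

*Proof.* For $n\ge1$ let $q_n=-n/(n+1)$ and $b_n=3\cdot4^{-n}$. In the tensor product of the functors $\Gamma_{\mathbf t_{q_n}}$, with fields $\omega_n$, put

$$\omega(f)=\sum_n\sqrt{b_n}\,\omega_n(f).$$

The series converges in norm, because $\|\omega_n(f)\|\le\sqrt2\,\|f\|$. The moments of $\omega$ follow a pairing prescription $\mathbf t$. To compute $\mathbf t(\mathcal V)$, colour the pairs independently, giving colour $n$ probability $b_n$, and average the product of the values of $\mathbf t_{q_n}$ on the colour classes. Let $\Gamma_{\mathbf t}$ be the subfunctor generated by $\omega$, defined as above.

Let $f'$ be a unit vector orthogonal to $K$. The map $\Theta(X)=E_K\big(\omega(f')X\omega(f')\big)$ preserves $\Gamma_{\mathbf t}(K)$. In the free product model, substituting $\pi=|q_n|+(\pi-|q_n|)$ for the inner projections gives

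$$E_K\big(\omega_n(f')\omega_n(f)\omega_n(f')\big)=q_n\omega_n(f),\qquad f\in K.$$

It follows that

$$\Theta(\omega_n(f))=\vartheta_n\omega_n(f),\qquad\vartheta_n=1-b_n(1-q_n).$$

The $\vartheta_n$ increase strictly to 1. Applying polynomials in $\Theta$ to $\omega(f)$ and using the Weierstrass theorem, we find that every $\omega_n(f)$ belongs to $\Gamma_{\mathbf t}(K)$.

For infinite dimensional $K$, this algebra therefore contains the element (6.1) of each tensor factor. Call it $x_n$. It is nonzero, satisfies $\Gamma(c)x_n=c^2x_n$, and has support of trace at most $2/n$. By Hölder's inequality,

$$\|\Gamma(c)x_n\|_r\ge c^2(n/2)^{1/p-1/r}\|x_n\|_p,$$

and the factor on the right tends to infinity. ∎
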